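\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}

\title{Graphs with four eigenvalues and linearly many valencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Dam, Koolen, and Xia constructed connected graphs with four distinct eigenvalues and at least $t$ distinct valencies, on a number of vertices that is exponential in $t$. We show that $O(t)$ vertices suffice. This is optimal up to the constant factor, and it is impossible with three eigenvalues. We also answer their question whether a connected bipartite graph with four distinct eigenvalues can have more than four distinct valencies, by giving examples with five and with six.
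\end{abstract}

\section{Introduction}

How far from regular can a connected graph be if its adjacency matrix has few eigenvalues? Throughout, eigenvalues and valencies are counted without multiplicity. De Caen asked whether three eigenvalues allow at most three valencies, see \cite[Problem 9]{Dom}. Van Dam, Koolen, and Xia \cite[Thm.~5.2]{DKX} proved that four eigenvalues allow arbitrarily many. They switch in the symplectic two-graph, and this guarantees about $\log_2 n$ valencies on $n$ vertices. For bipartite graphs they needed five eigenvalues. They asked whether a connected bipartite graph with four eigenvalues can have more than four valencies \cite[Problem 2.2]{DKX}.

Since then, Cheng, Gavrilyuk, Greaves, and Koolen \cite{CGGK} have found a new graph with three eigenvalues and three valencies, and have excluded a putative one with four valencies. Greaves and Yip \cite{GY1,GY2} have constructed new graphs with three eigenvalues and two valencies. We know of no later progress on the growth of the number of valencies for four eigenvalues, or on the bipartite problem.

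Our main result, Theorem \ref{thm:main}, determines this growth: a connected graph on $n$ vertices with four eigenvalues can have $cn$ valencies, for an absolute constant $c>0$ and arbitrarily large $n$. No graph has more than $n$ valencies, and with three eigenvalues there are at most $\sqrt n$ (Proposition \ref{prop:upper}). So both the order of growth and the number of eigenvalues are best possible. Our graphs do not come from two-graphs. They are unions of complete bipartite graphs that are arranged along a tournament, and they have very small rank. The construction generalizes the split graphs that Goldberg, Kirkland, Varghese, and Vijayakumar \cite{GKVV} obtain from designs.

We first solve the bipartite problem, with graphs on $92$ and $642$ vertices that have five and six valencies (Theorem \ref{thm:bip}). We do not settle De Caen's question, nor do we decide whether the number of valencies is bounded in the bipartite case.

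Standard facts on graph spectra can be found in \cite{BH}. We write $\one$ for the all-ones vector, $\one_X$ for the characteristic vector of a set $X$, and $J$ for the all-ones matrix.

\section{Bipartite graphs with four eigenvalues}

These graphs are the incidence graphs of the uniform multiplicative designs of Ryser \cite{Ryser}, see \cite{vDS}. We obtain new ones from a symmetric design by complementing a set of points and adding a border. Both operations are classical in this area, cf.~\cite{BM,vDS}. Here the new point and the new block play different roles, and this lets the two color classes have different valencies.

\begin{prop}\label{prop:border}
Let $s\geq 2$ be an integer and $\varepsilon=\pm1$. Suppose that a symmetric $2$-$(5s^2,k,k-s^2)$ design has a set $U$ of points such that
$$|B\triangle U|\in\{2s^2,\ 2s^2+2\varepsilon s\}$$
for every block $B$, and let $b$ be the number of blocks with the second value. Then there is a connected bipartite graph with four eigenvalues in which one color class has valencies $2s^2$, $s^2+(s+\varepsilon)^2$, $5s^2$, occurring $5s^2-b$, $b$, $1$ times, and the other has valencies $k+1$, $5s^2-k+1$, $b$, occurring $5s^2-|U|$, $|U|$, $1$ times.
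\end{prop}

\begin{proof}
Let $P$ be the point set, and let $\infty$ be a new point. We define $5s^2+1$ subsets $X$ of $P\cup\{\infty\}$, each with a weight $\alpha_X$:
\begin{itemize}
\item $X=B\triangle U$ with $\alpha_X=s$, for each block $B$ with $|B\triangle U|=2s^2$;
\item $X=(B\triangle U)\cup\{\infty\}$ with $\alpha_X=s+\varepsilon$, for each other block $B$;
\item $X=P$ with $\alpha_X=2s$.
\end{itemize}
In all three cases $|X|=s^2+\alpha_X^2$. Two distinct blocks of the design differ in $2s^2$ points. Hence distinct sets $X,Y$ of the first two kinds satisfy $|X\triangle Y|=2s^2+(\alpha_X-\alpha_Y)^2$, so that
$$|X\cap Y|=\tfrac12\left(|X|+|Y|-|X\triangle Y|\right)=\alpha_X\alpha_Y.$$
For such $X$ we also have $|X\cap P|=2s\alpha_X=\alpha_P\alpha_X$.

The square incidence matrix $N$ of sets versus points therefore satisfies $NN^{\top}=s^2I+\alpha\alpha^{\top}$. Thus the incidence graph has the four eigenvalues $\pm s$ and $\pm\sqrt{s^2+\alpha^{\top}\alpha}$. It is connected because any two sets meet and the nonsingular matrix $N$ has no zero column. A point of $P\setminus U$ lies in $k+1$ sets, a point of $U$ in $5s^2-k+1$ sets, and $\infty$ in $b$ sets.
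\end{proof}

\begin{theorem}\label{thm:bip}
There is a connected bipartite graph on $92$ vertices with spectrum $\{24^{(1)},3^{(45)},-3^{(45)},-24^{(1)}\}$ and the five valencies
$$13,\ 18,\ 25,\ 34,\ 45.$$
There is also one on $642$ vertices with spectrum $\{140^{(1)},8^{(320)},-8^{(320)},-140^{(1)}\}$ and the six valencies
$$80,\ 89,\ 113,\ 128,\ 233,\ 320.$$
\end{theorem}

\begin{proof}
Let $L_1,\dots,L_4$ be the one-dimensional subspaces of $\mathbb{F}_3^2$. The translates of $\bigcup_{i=1}^4\{i\}\times L_i$ in $\mathbb{Z}_5\times\mathbb{F}_3^2$ form McFarland's symmetric $2$-$(45,12,3)$ design \cite{McF}. Each block misses one of the five layers $\{i\}\times\mathbb{F}_3^2$ and has three points in each of the others. Let $U$ be the union of two layers. Then $27$ blocks meet $U$ in six points and $18$ blocks meet it in three, so that $|B\triangle U|$ is $18$ and $24$, respectively. Proposition \ref{prop:border} applies with $s=3$, $\varepsilon=1$, and $b=18$. The square of the spectral radius is $9+27\cdot9+18\cdot16+36=24^2$.

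For the second graph we use that $G=\mathbb{Z}_2^6\times\mathbb{Z}_5$ contains a $(320,88,24)$ difference set $D$, as shown by Davis and Jedwab \cite{DJ}. Each of the $63$ non-trivial real characters $\chi$ of $G$ satisfies $\chi(D)^2=88-24$, so $\chi(D)=8\sigma(\chi)$ with $\sigma(\chi)=\pm1$.

We claim that $\sigma(\chi)\sigma(\psi)\sigma(\chi\psi)=1$ for some two distinct such characters. If not, then $-\sigma$, extended by $1$ at the trivial character, is multiplicative. So there is a $g\in\mathbb{Z}_2^6$ with $\sigma(\chi)=-\chi(g)$ for all non-trivial real $\chi$. Summing over all real characters gives
$$|D\cap(\{g\}\times\mathbb{Z}_5)|=\tfrac1{64}\sum_{\chi}\chi(g)\chi(D)=\tfrac1{64}(88-8\cdot63)<0,$$
a contradiction.

Take $\chi,\psi$ as in the claim, and let $U=\ker\chi\cap\ker\psi$, so that $|U|=80$. Then
$$|(D+g)\cap U|=22+2(\xi+\eta+\xi\eta),\qquad \xi=\sigma(\chi)\chi(g),\quad \eta=\sigma(\psi)\psi(g).$$
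This equals $20$ for $240$ elements $g\in G$ and $28$ for the other $80$. The corresponding symmetric differences have sizes $128$ and $112$. Proposition \ref{prop:border} applies with $s=8$, $\varepsilon=-1$, and $b=80$. The square of the spectral radius is $64+240\cdot64+80\cdot49+256=140^2$.
\end{proof}

The equation $k(k-1)=(k-s^2)(5s^2-1)$ forces $5s^2+4$ to be a square, so $s$ must be one of the Fibonacci numbers $3,8,21,55,\dots$. We know no suitable design with $s>8$, and in any case the construction gives at most six valencies. The following therefore remains.

\begin{problem}
Is the number of valencies of a connected bipartite graph with four eigenvalues bounded?
\end{problem}

\section{Graphs from tournaments}\label{sec:tour}

We now describe the family in which we shall find linearly many valencies. Let $d\geq1$ and $m,r\geq2$ be integers, and let $y_1,\dots,y_r$ be positive divisors of $d$. Take a tournament on $\{1,\dots,r\}$ with adjacency matrix $T$, so $T_{ij}=1$ if $i\to j$, and $T+T^{\top}=J-I$. Let $c_{jl}=(T^{\top}T)_{jl}$ be the number of $i$ with $i\to j$ and $i\to l$.

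Let $V$ be a set of size $n$ with pairwise disjoint subsets $V_1,\dots,V_r$, where $|V_j|=y_j^2$. These need not cover $V$. We call subsets $N_1,\dots,N_r$ of $V$ \emph{balanced} if
\begin{align}
|V_i\cap N_j|&=T_{ij}\,\frac{dy_i}{y_j} &&\text{for all } i,j,\label{eq:first}\\
|N_j\cap N_l|&=\frac{d^2}{y_jy_l}(c_{jl}+m) &&\text{for all } j\neq l,\label{eq:pair}\\
|N_j|&=\frac{d^2}{y_j^2}(c_{jj}+m^2) &&\text{for all } j.\label{eq:size}
\end{align}
The right-hand sides are integers because each $y_j$ divides $d$. We discard all elements of $V$ that lie in no $V_j$ and no $N_j$. Let $\G$ be the graph on $V$ obtained by joining every vertex of $V_j$ to every vertex of $N_j$, for each $j$.

By \eqref{eq:first} there are no loops. No edge arises twice, because $V_j\cap N_l$ and $V_l\cap N_j$ are never both nonempty. Hence a vertex $x\in V_i$ has valency
\begin{equation}\label{eq:valency}
\frac{d^2}{y_i^2}(c_{ii}+m^2)+\sum_{j:\,x\in N_j}y_j^2 .
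\end{equation}

\begin{lemma}\label{lem:spectrum}
If $N_1,\dots,N_r$ are balanced, then $\G$ is connected and non-bipartite, with spectrum
$$\{((r+m-1)d)^{(1)},\ ((m-1)d)^{(r-1)},\ 0^{(n-2r)},\ (-md)^{(r)}\}.$$
\end{lemma}

\begin{proof}
Let $E$ and $F$ be the $n\times r$ matrices with columns $\one_{V_j}/y_j$ and $y_j\one_{N_j}/d$, respectively. The adjacency matrix of $\G$ is $A=d(EF^{\top}+FE^{\top})$. We have $E^{\top}E=I$, and \eqref{eq:first}--\eqref{eq:size} say that
$$E^{\top}F=T,\qquad F^{\top}F=T^{\top}T+m(m-1)I+mJ.$$
So $H=F-ET$ satisfies $E^{\top}H=0$ and $H^{\top}H=m(m-1)I+mJ$. In particular the $2r$ columns of $E$ and $H$ are linearly independent. Moreover,
$$A/d=E(J-I)E^{\top}+EH^{\top}+HE^{\top},$$
and $A$ vanishes on the orthogonal complement of these columns.

For $v\perp\one$, the matrix $A/d$ maps $Ev$ to $-Ev+Hv$ and $Hv$ to $m(m-1)Ev$. This gives the eigenvalues $m-1$ and $-m$ of $A/d$, each $r-1$ times. It also maps $E\one$ to $(r-1)E\one+H\one$ and $H\one$ to $m(r+m-1)E\one$, which gives $r+m-1$ and $-m$.

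Each set $V_j\cup N_j$ induces a connected subgraph. These sets cover $V$, and any two of them meet by \eqref{eq:first}. So $\G$ is connected. It is not bipartite because $r+m-1>m$.
\end{proof}

For $d=1$, the sets $V_j$ are the vertices of a clique. The other vertices are then the blocks of a design in which every point is in $m^2$ blocks and every pair of points in $m$ blocks. These are split graphs as studied in \cite{GKVV}. If the design is symmetric, then the eigenvalue $0$ disappears and we get graphs of Van Dam \cite{Dam3ev}. The purpose of taking $d>1$ is that the sizes $y_j^2$ can then differ, so that the sums in \eqref{eq:valency} can take many values.

It suffices to satisfy \eqref{eq:pair} and \eqref{eq:size} approximately, from below.

\begin{lemma}\label{lem:fill}
Let $M_1,\dots,M_r$ be sets that satisfy \eqref{eq:first}. Let $\delta_{jl}$ and $\delta_j$ be the amounts by which $|M_j\cap M_l|$ and $|M_j|$ fall short of the right-hand sides of \eqref{eq:pair} and \eqref{eq:size}. Suppose that $\delta_{jl}\geq0$ for all $j\neq l$, and $\delta_j\geq\sum_{l\neq j}\delta_{jl}$ for all $j$. Then the sets can be made balanced by adding at most $\sum_j\delta_j$ new vertices.
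\end{lemma}

\begin{proof}
For each pair $j<l$, add $\delta_{jl}$ new vertices to $M_j$ and $M_l$ and to no other set. Then, for each $j$, add $\delta_j-\sum_{l\neq j}\delta_{jl}$ new vertices to $M_j$ only.
\end{proof}

\section{Graphs with four eigenvalues}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every positive integer $t$, there is a connected non-bipartite graph on at most $Ct$ vertices with exactly four distinct eigenvalues and at least $t$ distinct valencies.
\end{theorem}

For the proof we choose the divisors $y_j$, then the tournament, and finally the sets $N_j$. Everything depends on one integer $e$, which we assume to be sufficiently large. All implied constants are absolute.

Let $m=\lceil e^{2/3}\rceil$ and $\mu=\lceil e^{1/4}\rceil$. Let $L$ be the set of odd integers in $[m,3m/2]$, and let $\Lambda$ be their product. Since $\Lambda\leq(2m)^m=2^{o(e)}$, there is a number $Q=3^g\Lambda$ with $3^g\geq\Lambda$ and $2^e/6<Q\leq2^e/2$. Put
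$$d=2^eQ,\qquad y_0=2^e.$$
Thus $d=\Theta(4^e)$, which outgrows every fixed power of $m$.

For every real $x$ with $1\leq x\leq Q$, the odd number $Q$ has a divisor in $[x,3x)$. Indeed, we can take a power of $3$ if $x\leq3^g$, and $\Lambda$ times a power of $3$ otherwise. So for $3\leq a<e$ we can fix a divisor $q_a$ of $Q$ with $2^{e-a}\leq q_a<3\cdot2^{e-a}$. Let $h$ be the integer with $2^e\leq2^hm<2^{e+1}$. The indices $j\in\{1,\dots,r\}$ will be of three kinds.
\begin{itemize}
\item For each $\ell\in L$, there are $\lfloor m/100\rfloor$ \emph{graded} indices of \emph{level} $\ell$, with $y_j=2^h\ell$.
\item For each $a$ with $3\leq a<e$, there are $\mu$ \emph{fine} indices, with $y_j=2^aq_a$.
\item There are $p$ \emph{plain} indices, with $y_j=y_0$, where $p$ is still to be chosen.
\end{itemize}
The graded indices will spread the valencies over a long interval, and the fine ones will spread them over the residues modulo $4^e$. Every $y_j$ divides $d$ and lies in $[y_0,3y_0)$. As $2\leq y_0^2/d<6$, we have
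\begin{equation}\label{eq:range}
2\leq\frac{y_iy_j}{d}<54,\qquad 2\leq\frac{y_0y_j}{d}<18.
\end{equation}
Because $|L|=m/4+O(1)$ and $e\mu=o(m^2)$, at most $m^2/200$ indices are not plain.

Given a tournament, define the \emph{load} of an index $j$ as
$$\lambda_j=\frac{my_0y_j}{d}+\sum_{i\to j}\Big(\frac{y_iy_j}{d}-1\Big).$$
The right-hand side of \eqref{eq:size} can then be written as
\begin{equation}\label{eq:load}
\frac{d^2}{y_j^2}(c_{jj}+m^2)=\sum_{i\to j}\frac{dy_i}{y_j}+\frac{mdy_0}{y_j}+\frac{d^2}{y_j^2}(m^2-\lambda_j).
\end{equation}
The last term will have to be supplied by Lemma \ref{lem:fill}, so we want every load to be just below $m^2$.

\begin{lemma}\label{lem:tournament}
The number $p$ and the tournament can be chosen such that
\begin{enumerate}
\item[(i)] $3m^2/10\leq p\leq2m^2+1$;
\item[(ii)] $m^2-41\leq\lambda_j\leq m^2-1$ for all $j$;
\item[(iii)] every graded index has arcs to all fine indices and to at least $m^2/10$ plain indices.
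\end{enumerate}
\end{lemma}

\begin{proof}
Direct all arcs between graded and fine indices towards the fine ones, and direct the other arcs between non-plain indices arbitrarily. So far, a non-plain index has load at most $18m+53m^2/200<m^2/2$.

Put $w_j=y_0y_j/d-1$, also for $j=0$. Then $1\leq w_0<5$ and $w_0\leq w_j<17$. An arc between a non-plain index $j$ and a plain index adds $w_j$ to the load of its head. Let $b_j$ be the largest number of arcs from plain indices that $j$ can receive while its load stays at most $m^2-1$. We shall give it exactly that many. Its load then exceeds $m^2-18$, and $b_jw_0\leq b_jw_j\leq m^2$.

Let $p\geq3m^2/(2w_0)$ be odd, and put a regular tournament on the plain indices. Each non-plain $j$ must send arcs to $p-b_j\geq m^2/(2w_0)>m^2/10$ plain indices, which gives (iii). However these arcs are placed, the average load of the plain indices is
$$\phi(p)=m(w_0+1)+\frac{w_0(p-1)}2+\sum_{j\text{ not plain}}\Big(1-\frac{b_j}{p}\Big)w_j.$$
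For the smallest allowed $p$ we have $\phi(p)\leq(\frac34+\frac{17}{200})m^2+O(m)<m^2-24$. Since $p\geq3m^2/10$,
$$1\leq\phi(p+2)-\phi(p)\leq w_0+\frac{m^2}{200}\cdot\frac{2m^2}{p^2}<6.$$
Hence some allowed $p$ has $m^2-24\leq\phi(p)\leq m^2-18$. It satisfies (i), because $\phi(p)\geq(p-1)/2$.

Finally, treat the non-plain indices $j$ one at a time, and send the arcs from $j$ to the $p-b_j$ plain indices whose loads are currently smallest. The plain loads are equal at the start. Each step adds the same amount, less than $17$, to the smallest ones. By induction no two of them ever differ by more than $17$. So they end within $17$ of $\phi(p)$, which proves (ii).
\end{proof}

Fix this tournament, and note that $r=\Theta(m^2)$. Let $z=\lceil d^{3/4}\rceil$, and take pairwise disjoint sets $V_1,\dots,V_r,Z$ with $|V_j|=y_j^2$ and $|Z|=my_0^2-z$. We form random sets $M_1,\dots,M_r$ by the following independent choices.
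\begin{itemize}
\item For each arc $i\to j$, put into $M_j$ a uniformly random subset of $V_i$ of size $dy_i/y_j$. This is a fraction $d/(y_iy_j)\in(\frac1{54},\frac12]$ of $V_i$.
\item For each $x\in Z$ and each $j$, put $x$ into $M_j$ with probability $d/(y_0y_j)\in(\frac1{18},\frac12]$.
\end{itemize}

\begin{lemma}\label{lem:complete}
With probability $1-o(1)$, the sets $M_j$ can be made balanced by adding new vertices, with $O(m^2d)$ vertices in total.
\end{lemma}

\begin{proof}
Condition \eqref{eq:first} holds by construction. For $j\neq l$, the expected size of $M_j\cap M_l$ is
$$c_{jl}\frac{d^2}{y_jy_l}+(my_0^2-z)\frac{d^2}{y_0^2y_jy_l}.$$
In the notation of Lemma \ref{lem:fill}, this and \eqref{eq:load} give
$$\mathbb{E}\,\delta_{jl}=\frac{zd^2}{y_0^2y_jy_l}\in\Big[\frac z{324},\frac z4\Big],\qquad
\mathbb{E}\,\delta_j=\frac{d^2}{y_j^2}(m^2-\lambda_j)+\frac{zd}{y_0y_j}\in\Big[\frac d{54},21d\Big].$$
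Each of $|M_j\cap M_l|$ and $|M_j|$ is a sum of independent hypergeometric and binomial variables and constants. Its variance is at most $|Z|+\sum_i|V_i|=O(m^2d)$. By Chebyshev's inequality, the probability that one of these $O(m^4)$ variables is more than $d^{2/3}$ from its mean is $O(m^6d^{-1/3})=o(1)$.

Outside this event, $0\leq\delta_{jl}\leq z$ and $d/55\leq\delta_j\leq22d$. Since $rz=o(d)$, Lemma \ref{lem:fill} applies. It adds at most $22rd=O(m^2d)$ vertices.
\end{proof}

Let $S$ be the union of the sets $V_i$ with $i$ graded, and give each vertex of such a $V_i$ the level of $i$. Every level has $\Theta(md)$ vertices, and $|S|=\Theta(m^2d)$. For $x\in V_i\subseteq S$, define the random variable
$$k(x)=\frac{d^2}{y_i^2}(c_{ii}+m^2)+\sum_{j:\,x\in M_j}y_j^2.$$
By \eqref{eq:valency}, this is the valency of $x$ whenever the completion in Lemma \ref{lem:complete} succeeds.

\begin{lemma}\label{lem:collision}
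For distinct $x,x'\in S$, we have $\Pr[k(x)=k(x')]=O(1/(md))$.
\end{lemma}

\begin{proof}
Let $x\in V_i$, and condition on which sets $M_j$ contain $x'$. This fixes $k(x')$. The events $x\in M_j$ with $i\to j$ remain independent. Their probabilities change by $O(1/d)$, so they lie in $[\frac1{60},\frac23]$. Condition also on the outcome of these events for all graded $j$. Then
$$k(x)=\text{constant}+X+4^eW,\qquad X=\sum_{a=3}^{e-1}4^aq_a^2X_a,$$
where $X_3,\dots,X_{e-1},W$ are independent. By Lemma \ref{lem:tournament}(iii), each $X_a$ is a sum of $\mu$ independent Bernoulli variables, and $W$ is a sum of at least $m^2/10$ of them.

There is an absolute constant $\beta>0$ such that
$$|1-q+q\exp(\mathrm{i}\vartheta)|\leq\exp(-\beta\vartheta^2)\qquad\text{for } \tfrac1{60}\leq q\leq\tfrac23,\ |\vartheta|\leq\pi.$$
Fourier inversion on $\mathbb{Z}$ and on $\mathbb{Z}_4$ therefore gives, for every integer $w$,
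$$\Pr[W=w]\leq\frac1{2\pi}\int_{-\pi}^{\pi}\exp(-\beta m^2\vartheta^2/10)\,\mathrm{d}\vartheta=O(1/m)$$
and
$$\Pr[X_a\equiv w \pmod 4]\leq\tfrac14\big(1+3\exp(-\beta\mu)\big).$$

The equation $k(x)=k(x')$ prescribes $X$ modulo $4^e$. Because $q_a$ is odd, it leaves at most one possibility for $X_a$ modulo $4$ once $X_3,\dots,X_{a-1}$ are known. So $X$ has the prescribed residue with probability at most
$$4^{3-e}\big(1+3\exp(-\beta\mu)\big)^{e}=O(4^{-e})=O(1/d),$$
where we used that $\mu\geq e^{1/4}$. Given $X$, the equation also prescribes $W$. This contributes the further factor $O(1/m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Y=my_0+\sum_{j=1}^ry_j$ and $\kappa_\ell=dY/(2^h\ell)$ for $\ell\in L$. Let $x\in V_i$ have level $\ell$. By \eqref{eq:load} and Lemma \ref{lem:tournament}(ii),
$$\mathbb{E}\,k(x)=\sum_{j\neq i}\frac{dy_j}{y_i}+\frac{mdy_0}{y_i}+\frac{d^2}{y_i^2}(m^2-\lambda_i)=\kappa_\ell+O(d).$$
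The variance of $k(x)$ is at most $\sum_jy_j^4=O(m^2d^2)$, by \eqref{eq:range}. So there is an absolute constant $K$ such that $|k(x)-\kappa_\ell|\leq Kmd$ with probability at least $9/10$. Call $x$ \emph{typical} if this inequality holds. By Markov's inequality, with probability at least $4/5$ at least half of the vertices of $S$ are typical.

From $Y\geq3m^2y_0/10$, $2^h<2y_0/m$, and $\ell,\ell'\leq3m/2$, we get
$$|\kappa_\ell-\kappa_{\ell'}|=\frac{dY}{2^h}\cdot\frac{|\ell-\ell'|}{\ell\ell'}\geq\frac{md}{15}\,|\ell-\ell'|.$$
Hence typical vertices with the same value of $k$ have levels at most $30K$ apart.

There are $O(m^3d^2)$ ordered pairs $(x,x')$ in $S$ whose levels are that close. Let $R$ be the number of these with $k(x)=k(x')$, including those with $x=x'$. Lemma \ref{lem:collision} gives $\mathbb{E}R=O(m^2d)$, and $R\leq5\,\mathbb{E}R$ with probability at least $4/5$.

For large $e$, these two events and the event of Lemma \ref{lem:complete} occur together with positive probability. Fix such an outcome. The resulting graph $\G$ has $O(m^2d)$ vertices, and clearly more than $2r$. By Lemma \ref{lem:spectrum} it is connected and non-bipartite, with exactly four eigenvalues. Let $\nu_u$ be the number of typical vertices of valency $u$. Then $\sum_u\nu_u\geq|S|/2$ and $\sum_u\nu_u^2\leq R$. By the Cauchy--Schwarz inequality, the number of valencies of $\G$ is at least
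$$\frac{(|S|/2)^2}{R}=\Omega(m^2d).$$

Now $m^2d=\Theta(f(e))$ with $f(e)=e^{4/3}4^e$. So there are positive constants $e_0,C_1,C_2$ such that every integer $e\geq e_0$ yields a graph on at most $C_2f(e)$ vertices with at least $C_1f(e)$ valencies. Given $t$, take the smallest $e\geq e_0$ with $C_1f(e)\geq t$. Since $f(e+1)/f(e)$ is bounded, we have $f(e)=O(t)$.
\end{proof}

We have not tried to optimize $C$. Note that all eigenvalues of these graphs are integers, and that their rank $2r$ is only $O((\log n)^{4/3})$.

\section{Graphs with three eigenvalues}

We finish by showing that Theorem \ref{thm:main} fails for three eigenvalues, and also for bipartite graphs with four. The integrality argument is standard, cf.~\cite{Dam3ev,vDS}, and we include it for completeness.

\begin{prop}\label{prop:upper}
Let $\G$ be a connected graph on $n\geq5$ vertices. If $\G$ has three eigenvalues, then it has at most $\sqrt n$ valencies. If $\G$ is bipartite with four eigenvalues, then it has at most $\sqrt{2n}$ valencies.
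\end{prop}

\begin{proof}
Suppose that $\G$ has eigenvalues $\theta_0>\theta_1>\theta_2$. Van Dam \cite{Dam3ev} showed that $\G$ is complete bipartite if $\theta_0$ is not an integer, and then it has at most two valencies. Otherwise $\theta_1+\theta_2$ and $\theta_1\theta_2$ are integers. So $(A-\theta_1I)(A-\theta_2I)=\alpha\alpha^{\top}$ is an integer matrix, where $\alpha$ is a positive eigenvector. The entries of $\alpha$ are therefore positive integer multiples of $\sqrt D$, for a single squarefree integer $D$. The valency of a vertex $x$ is $\alpha_x^2-\theta_1\theta_2$, and $\theta_1\geq0>\theta_2$ because $\G$ is not complete. Hence $\alpha_x<\sqrt n$, which leaves at most $\sqrt n$ values.

In the bipartite case the eigenvalues are $\pm\theta_0$ and $\pm\theta_1$, with $\theta_0>\theta_1>0$. The incidence matrix $N$ between the color classes is then square of order $n/2\geq3$, and $NN^{\top}=\theta_1^2I+\alpha\alpha^{\top}$ with $\alpha$ positive. Being the only multiple eigenvalue of an integer matrix, $\theta_1^2$ is an integer. As above, there are at most $\sqrt{n/2}$ valencies in this color class, and the same holds for the other one.
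\end{proof}

Thus four is the smallest number of eigenvalues for which connected graphs can have linearly many valencies. With three eigenvalues, no example with more than three valencies is known to us, and De Caen's question stays open.

\end{document}
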